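\documentclass[a4paper, 12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\aut}{Aut}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Primitive directed graphs with connectivity one]{\bf Primitive directed graphs with connectivity one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{05 C 20, 20 B 15}


\begin{abstract}
A directed graph is {\em primitive} if its automorphism group is
transitive on the vertices and preserves no equivalence relation on
them except equality and the universal relation. A connected graph
has {\em connectivity one} if deleting some vertex disconnects it;
such a graph is a tree-like union of its {\em blocks}.

Extending a theorem of Jung and Watkins on undirected graphs, Smith
showed that a vertex-transitive directed graph with connectivity one
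is primitive exactly when its blocks are primitive, are pairwise
isomorphic, have at least three vertices and have non-regular
automorphism groups. The hard step is to exclude regular blocks,
which has previously been done by analysing words in two vertex
stabilisers. We show instead that regular blocks allow the vertices
to be coloured by residues modulo $n$ so that the group permutes the
colour classes. This gives a short, self-contained proof of the whole
theorem. The undirected case is not used, and follows as a corollary.
\end{abstract}

\maketitle

\section{Preliminaries}

Our notation is that of Smith \cite{smith}, whose results we cite by
their numbers in the arXiv version. A {\em graph} $\Gamma$ consists of
a vertex set $V\Gamma$ and a set $E\Gamma$ of ordered pairs of distinct
vertices, called edges. It is {\em undirected} if the reverse of every
edge is an edge. Directions are ignored when we speak of walks or
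connectedness. No finiteness or countability assumption is made.

Permutations act on the right. Let $G$ be a group of permutations of a
set $\Omega$. A {\em $G$-congruence} is a $G$-invariant equivalence
relation on $\Omega$, and it is {\em trivial} if it is equality. A
transitive group is {\em primitive} if each of its non-trivial
congruences is universal, and {\em regular} if its point stabilisers
are trivial. We call a graph $\Gamma$ {\em vertex-transitive},
{\em primitive} or {\em automorphism-regular} when $\aut \Gamma$ is,
respectively, transitive, primitive or regular on $V\Gamma$.

We need two textbook tests for primitivity, the second of which is due
to Higman \cite{higman}.

\begin{thm} {\normalfont(See \cite[Sections 1.5 and 3.2]{dm})}
\label{thm:tests}
Let $G$ be transitive on a set $\Omega$ with $|\Omega| \geq 2$. The
following are equivalent:
\begin{enumerate}
\item $G$ is primitive;
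\item every point stabiliser is a maximal subgroup of $G$;
\item the graph $(\Omega, (\alpha, \beta)^G)$ is connected for all
distinct $\alpha, \beta \in \Omega$. \qed
\end{enumerate}
\end{thm}

The following consequence is also standard.

\begin{lemma} \label{lemma:move}
If $H$ is primitive and not regular, and $\beta, \gamma$ are distinct
points, then some element of $H$ fixes $\gamma$ and moves $\beta$.
\end{lemma}

\begin{proof}
Otherwise $H_\gamma \leq H_\beta$, so $H_\gamma = H_\beta$ by
maximality. Having the same stabiliser is then a non-trivial
congruence, hence universal, and so $H_\gamma = 1$.
\end{proof}

A vertex of a connected graph is a {\em cut vertex} if its deletion
disconnects the graph, and a connected graph with a cut vertex has
{\em connectivity one}. A {\em block} is a maximal connected subgraph
with no cut vertex of its own; it may have just two vertices.

From now on, $\Gamma$ is a vertex-transitive graph with connectivity
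one. Thus every vertex is a cut vertex, and all vertices lie in the
same number $m \geq 2$ of blocks, where $m$ may be infinite. Blocks
are induced subgraphs, and every edge lies in a block. Joining each
vertex to the blocks that contain it gives the usual
{\em block-cut-vertex tree} $T$. This tree has no leaves, so $\Gamma$
is infinite. The following three facts can be read off from $T$.

\begin{enumerate}
\item[(T1)] Distinct blocks share at most one vertex.

\item[(T2)] Let $\Lambda$ be a block. For $\gamma \in V\Lambda$, the
{\em branch of $\Lambda$ at $\gamma$} is the set of vertices of
$\Gamma$ in the component of $T \setminus \{\Lambda\}$ containing
$\gamma$. These branches partition $V\Gamma$, and each block other
than $\Lambda$ lies within one of them.

\item[(T3)] The graph $\Gamma$ can be built outwards from any block
$\Lambda$. Put $\Lambda_{-1} := \emptyset$ and $\Lambda_0 := \Lambda$,
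and form $\Lambda_{k+1}$ from $\Lambda_k$ by attaching, at each vertex
of $\Lambda_k$ not in $\Lambda_{k-1}$, the $m-1$ remaining blocks
through that vertex. Each new block meets $\Lambda_k$ and the other
new blocks only in its point of attachment, and
$\Gamma = \bigcup_k \Lambda_k$.
\end{enumerate}

\section{Local structure}

In this section we determine how a primitive group of automorphisms of
$\Gamma$ acts on a block. For blocks with at least three vertices,
Smith \cite[Theorem 2.6]{smith} showed that this action is primitive
and not regular. He deduced non-regularity from a more general
criterion for imprimitivity \cite[Theorem 2.5]{smith}, proved by
putting words in two vertex stabilisers into a normal form and
following the images of a vertex through $T$. M\"oller and Vonk
\cite[Appendix B]{mv} treat that criterion for groups acting on trees,
again by induction on words, and Smith's later work on the box product
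\cite[Theorem 26]{box} quotes it for the regular case.

We neither use nor reprove the criterion. The idea that replaces it
can be seen when every block is a directed triangle: the vertices can
then be coloured by $\Z/3\Z$ so that the colour goes up by one along
each edge, and every automorphism permutes the three colour classes.
Such colourings, that is, homomorphisms to directed cycles or lines,
are a familiar tool for directed graphs (see, for example,
\cite{cpw}). The point here is that one exists whenever the point
stabilisers of the action on a block are trivial. We find it by
restricting an orbital graph to a block, a device also used in
\cite[Lemma 2.1]{smith}.

\begin{thm} \label{thm:local}
Suppose $G \leq \aut \Gamma$ is primitive on $V\Gamma$. Then $G$ is
transitive on the blocks of $\Gamma$, and the group $H$ induced on any
block $\Lambda$ by its setwise stabiliser in $G$ is primitive and not
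regular.
\end{thm}

\begin{proof}
Take any distinct $\alpha, \beta \in V\Lambda$. The graph
$\Delta := (V\Gamma, (\alpha, \beta)^G)$ is connected by
Theorem~\ref{thm:tests}, and each of its edges has both ends in one
block of $\Gamma$. For a block $\Lambda'$ of $\Gamma$, write
$\Delta[\Lambda']$ for the subgraph of $\Delta$ induced on $V\Lambda'$.
Contracting each branch of $\Lambda'$ to its vertex in $\Lambda'$ turns
$\Delta$ into $\Delta[\Lambda']$, by (T2). So $\Delta[\Lambda']$ is
connected, and in particular has an edge $(\alpha, \beta)^g$ with
$g \in G$. Any such $g$ maps $\Lambda$ to $\Lambda'$, by (T1). Thus $G$
is transitive on blocks and, taking $\Lambda' = \Lambda$,
\begin{equation} \label{eq:connected}
\Delta[\Lambda] = (V\Lambda, (\alpha, \beta)^H), \text{ and this graph
is connected.}
\end{equation}

Suppose that all point stabilisers in $H$ are trivial. Then at most
one edge of $\Delta[\Lambda]$ enters each vertex, and at most one
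leaves it. So $\Delta[\Lambda]$ is either a directed cycle of some
length $n \geq 2$, or a finite or infinite directed path, in which case
we put $n := 2$. In both cases its vertices can be coloured by
$\Z/n\Z$ so that the colour goes up by one along each edge. The same
holds for every $\Delta[\Lambda']$, since $G$ is transitive on blocks,
and by adding a constant we may prescribe the colour of any one vertex
of $\Lambda'$. Working outwards as in (T3), we therefore obtain a map
$c : V\Gamma \to \Z/n\Z$ with
\[ c(\delta) = c(\gamma) + 1 \quad \text{for all }
(\gamma, \delta) \in E\Delta. \]
For $g \in G$, the function $\gamma \mapsto c(\gamma^g) - c(\gamma)$
takes equal values at the two ends of each edge of $\Delta$, so it is
constant. Hence having the same colour is a $G$-congruence. It is not
universal because $c(\alpha) \neq c(\beta)$, and not trivial because
$V\Gamma$ is infinite. This contradicts the primitivity of $G$.

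So $H$ has a non-trivial point stabiliser. In particular $H \neq 1$,
and we may apply (\ref{eq:connected}) to distinct $\alpha, \beta$ in one
$H$-orbit. All edges of $\Delta[\Lambda]$ then lie within that orbit,
so $H$ is transitive. Since (\ref{eq:connected}) holds for all distinct
$\alpha, \beta \in V\Lambda$, Theorem~\ref{thm:tests} shows that $H$ is
primitive.
\end{proof}

\section{Global structure}

For the converse we must construct automorphisms of $\Gamma$. The
following extension lemma goes back to Jung and Watkins
\cite[Lemma 3.1]{jw}; see also \cite[Lemma 3.1]{smith} and
\cite[Lemma 2.1]{gw}. We include its proof for completeness.

\begin{lemma} \label{lemma:extend}
Suppose the blocks of $\Gamma$ are vertex-transitive and pairwise
isomorphic. Then every isomorphism $\sigma : \Lambda \to \Lambda'$
between blocks extends to an automorphism of $\Gamma$. If
$\Lambda' = \Lambda$ and $\sigma$ fixes a vertex $\gamma$, the extension
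may be chosen to fix the branch of $\Lambda$ at $\gamma$ pointwise.
\end{lemma}

\begin{proof}
Build $\Gamma$ outwards from both $\Lambda$ and $\Lambda'$, as in (T3).
Suppose $\sigma$ has been extended to an isomorphism
$\Lambda_k \to \Lambda'_k$ taking $\Lambda_{k-1}$ onto $\Lambda'_{k-1}$.
For each vertex $\delta$ of $\Lambda_k$ not in $\Lambda_{k-1}$, match
the $m-1$ new blocks at $\delta$ with the $m-1$ new blocks at
$\delta^\sigma$. By hypothesis, each can be mapped to its partner by an
isomorphism taking $\delta$ to $\delta^\sigma$. By (T3), these maps
extend $\sigma$ to an isomorphism $\Lambda_{k+1} \to \Lambda'_{k+1}$.
The union over all $k$ is an automorphism of $\Gamma$. For the last
assertion, choose all the matchings and isomorphisms within the branch
at $\gamma$ to be identity maps.
\end{proof}

We can now prove the characterisation. Smith's proof of necessity
appeals to the undirected theorem of Jung and Watkins, whereas
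Theorem~\ref{thm:local} supplies all the conditions at once. The
argument for sufficiency is essentially Smith's.

\begin{thm} {\normalfont(Smith \cite[Theorem 3.3]{smith})}
\label{thm:main}
A vertex-transitive directed graph $\Gamma$ with connectivity one is
primitive if and only if its blocks are pairwise isomorphic and each
block is primitive, is not automorphism-regular and has at least three
vertices.
\end{thm}

\begin{proof}
Suppose $\Gamma$ is primitive, and apply Theorem~\ref{thm:local} to
$\aut \Gamma$. The blocks are pairwise isomorphic, and for each block
$\Lambda$ the group $\aut \Lambda$ has a primitive non-regular subgroup.
So $\aut \Lambda$ is itself primitive and not regular. A non-identity
permutation with a fixed point needs at least three points, so
$|V\Lambda| \geq 3$.

Conversely, suppose the blocks are as stated, and let $\approx$ be an
$\aut \Gamma$-congruence with $\alpha \approx \beta$ for some distinct
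vertices $\alpha, \beta$. Let $\gamma, \Lambda, \beta$ be the last three
terms of the path in $T$ from $\alpha$ to $\beta$, so that $\alpha$ lies
in the branch of $\Lambda$ at $\gamma$. By Lemma~\ref{lemma:move}, some
automorphism of $\Lambda$ fixes $\gamma$ and moves $\beta$. By
Lemma~\ref{lemma:extend}, it extends to some $g \in \aut \Gamma$ fixing
$\alpha$. Then
\[ \beta \approx \alpha = \alpha^g \approx \beta^g, \]
so $\approx$ is non-trivial on $V\Lambda$. Lemma~\ref{lemma:extend} also
shows that the restriction of $\approx$ to $V\Lambda$ is an
$\aut \Lambda$-congruence, and that $\aut \Gamma$ is transitive on
blocks. Hence $\approx$ is universal on $\Lambda$, and therefore on
every block. As $\Gamma$ is connected, $\approx$ is universal on
$V\Gamma$.
\end{proof}

Since the undirected theorem has not been used, we may deduce it.

\begin{cor} {\normalfont(Jung and Watkins \cite[Theorem 4.2]{jw})}
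A vertex-transitive undirected graph with connectivity one is
primitive if and only if its blocks are pairwise isomorphic primitive
graphs on at least three vertices.
\end{cor}

\begin{proof}
It suffices to show that a primitive undirected graph $\Lambda$ on at
least three vertices is not automorphism-regular. If it were, the
trivial subgroup would be maximal in $\aut \Lambda$, so we could identify
$V\Lambda$ with $\Z/p\Z$ for an odd prime $p$, and $\aut \Lambda$ with
the group of translations. If $(\gamma, \delta)$ is an edge, then so is
$(\delta, \gamma)$, and so is its translate $(-\gamma, -\delta)$. Thus
negation is a non-identity automorphism fixing $0$, a contradiction.
\end{proof}

\end{document}
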